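\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Car}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\title[Counting the min-max levels of Dirac operators]{Counting the min-max
levels of Dirac operators.\\ A geometric criterion for the variational gap and
a uniform Weyl law for molecules}
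\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Dirac operator with an attractive potential, the distinguished
self-adjoint extension of Dolbeault, Esteban and S\'er\'e is available when only
finitely many of Talman's min-max levels dive into the negative continuum. We
count these levels for an arbitrary locally integrable attractive potential. Up
to a universal factor in the coupling constant, their number is the largest
number of separated balls in which the potential is either too dense or too far
from being flat, in the sense of Jones' $\beta$ numbers. This is a relativistic
counterpart of the Fefferman-Phong theorem. For molecules made of $J$ point
nuclei with atomic numbers at most $137$, we remove the loss in the coupling
constant: the number of levels below any energy is an explicit integral, up to an
arbitrarily small relative error and an additive error of order $J$, uniformly in
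the energy, the charges and the positions of the nuclei.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $D=-i\,\alpha\cdot\nabla+\beta$ be the {\it free Dirac operator} in
$L^2(\R^3,\C^4)$. In the standard representation~\cite{Tha}, with $p=-i\nabla$
and $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ the Pauli matrices,
\[
D=\begin{pmatrix}1&\sigma\cdot p\\ \sigma\cdot p&-1\end{pmatrix}.
\]
An attractive electrostatic field is described by $D-V$, where
$0\le V\in L^1_{\rm loc}(\R^3)$. Following Talman~\cite{Tal}, one associates to it
the {\it min-max levels}
\[
\lambda_k(V):=\inf_{\substack{Y\subset C_c^\infty(\R^3,\C^2)\\ \dim Y=k}}\ \
\sup_{\substack{\Psi=(\phi,\chi)\ne0\\ \phi\in Y,\ \chi\in C_c^\infty(\R^3,\C^2)}}
\frac{\ip{\Psi}{(D-V)\Psi}}{\|\Psi\|^2}\,,\qquad k\ge1\,.
\]
Their relation with eigenvalues was established in~\cite{DES00,SST,ELS1}, among
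other works. In the general form due to Dolbeault, Esteban and
S\'er\'e~\cite[Theorem~1]{DES23}, it says the following. Assume that
$V\in L^2_{\rm loc}$, that $\operatorname{ess\,inf}V=0$, and that the {\it
variational gap condition}
\begin{equation}\label{H3}\tag{H3}
\lambda_{k_0}(V)>-1\quad\text{for some }k_0\ge1
\end{equation}
holds. Then $D-V$ has a distinguished self-adjoint extension, whose eigenvalues
in $(-1,\lim\lambda_k)$ are the levels $\lambda_k$ in that interval. The two other
hypotheses of~\cite{DES23} are automatic in this setting. We always take $k_0$
minimal, so that $k_0-1$ levels have {\it dived} into the negative continuum.

This leaves two questions. Which potentials satisfy~\eqref{H3}? And how large is
$k_0$?

For the first one, only sufficient conditions seem to be known. They cover
potentials in $L^s$, $3\le s<\infty$ (see~\cite{DGPV}), Coulomb potentials of
finite measures whose atoms are smaller than $1$ (see~\cite{ELS1}), and molecules
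\begin{equation}\label{mol}
V(x)=\sum_{j=1}^J\frac{\nu_j}{|x-x_j|}\,,\qquad 0<\nu_j\le1\,,
\end{equation}
with distinct positions $x_j$ (see~\cite[Section~6]{DES23}). For the second one,
Ammari and Qiu~\cite{AQ} recently proved the conjecture of~\cite{ELS2}, which
gives $k_0=1$ when the {\it total} charge is at most $1$. For larger molecules,
$k_0$ is shown to be finite in~\cite{DES23} by contradiction, with no estimate.
Large coupling asymptotics are known for a fixed potential, see~\cite{Kla,BL}.

In the nonrelativistic case the corresponding questions have classical answers.
Fefferman and Phong~\cite{Fef}, and then Kerman and Sawyer~\cite{KS}, showed that
the eigenvalues of $-\Delta-V$ are counted by disjoint cubes on which $V$ is large
in a suitable sense. We prove a result of this kind for $D-V$, and the local
condition turns out to be of a different nature.

We need some notation. We write $V(E)=\int_EV$, and $2B$ for the ball concentric
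with $B$ whose radius is $2\,r(B)$. The {\it index} of a quadratic form is the
supremum of the dimensions of the subspaces on which it is negative definite. For
a compact self-adjoint operator $T$, $n_+(s,T)$ is the number of eigenvalues
larger than $s$, $s_k(T)$ is the $k$-th singular value and $\|T\|_{\HS}$ is the
Hilbert-Schmidt norm. The letters $c$, $C$ denote positive universal constants,
subscripts indicating any further dependence, and $f\approx g$ means
$c\,g\le f\le C\,g$. The object of our study is
\[
N(\lambda,V):=\#\{k:\lambda_k(V)<\lambda\}\quad(-1<\lambda<1)\,,\qquad
N(-1,V):=\#\{k:\lambda_k(V)\le-1\}\,.
\]
Thus \eqref{H3} means that $N(-1,V)<\infty$, and then $k_0=N(-1,V)+1$.

The two-dimensional {\it density} of $V$ and its {\it Jones numbers} are
\[
\theta_V(x,r):=\frac{V(B(x,r))}{r^2}\,,\qquad
\beta_V(x,r)^2:=\inf_{\Pi}\frac1{r^2}\int_{B(x,r)}
\Big(\frac{\dist(y,\Pi)}r\Big)^2V(y)\,dy\,,
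\]
where $\Pi$ runs over the affine planes of $\R^3$. We set
\[
\Car(V):=\sup_{x,r}\theta_V(x,r)+\sup_{B}\bigg(\frac1{V(B)}\int_B\int_0^{r(B)}
\beta_V(x,r)^2\,\theta_V(x,r)\,\frac{dr}r\,V(x)\,dx\bigg)^{1/2},
\]
the last supremum being over balls with $V(B)>0$. Note that
$\Car(tV)=t\,\Car(V)$. Finally, $M(V)\in\mathbb N\cup\{\infty\}$ is the supremum of
the integers $n$ for which there are balls $B_1,\dots,B_n$ such that
\begin{equation}\label{defM}
r(B_j)\le1\,,\qquad\text{the balls $2B_j$ are disjoint}\,,\qquad
\Car(V\one_{B_j})>1\,.
\end{equation}
Our first result is as follows.

\begin{theorem}\label{thm1}
There is a universal constant $C$ such that, for every
$0\le V\in L^1_{\rm loc}(\R^3)$,
\begin{equation}\label{main1}
M(V/C)\le N(\lambda,V)\le M(CV)\,,\qquad -1\le\lambda\le0\,.
\end{equation}
For $0<\lambda<1$, let $S(\lambda,V)$ be the index of the scalar Schr\"odinger form
$-\Delta+1-\lambda^2-V$ on $C_c^\infty(\R^3)$. Then
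\begin{equation}\label{main2}
\max\big\{M(V/C),\,2\,S(\lambda,V)\big\}\le N(\lambda,V)\le M(CV)+4\,S(\lambda,4V)\,.
\end{equation}
In particular, $tV$ satisfies~\eqref{H3} for all $t>0$ (respectively, for some
$t>0$) if and only if $M(tV)<\infty$ for all $t>0$ (respectively, for some $t>0$).
\end{theorem}

A heavy point nucleus has $M(CV)=\infty$, so for molecules one cannot afford any
loss in the coupling constant. Our second result has none. For $V$ as
in~\eqref{mol}, let $\delta(x):=\min_j|x-x_j|$ and
\begin{equation}\label{defI}
I(\lambda,V):=\frac1{\pi^2}\sum_{k\ge1}k\int_{\R^3}
\Big((\lambda+V(x))^2-1-\frac{k^2}{\delta(x)^2}\Big)_+^{1/2}\,\frac{dx}{\delta(x)^2}\,.
\end{equation}

\begin{theorem}\label{thm2}
For every $\eta>0$ there is a constant $C_\eta$ such that, for all $J\ge1$, all
distinct $x_1,\dots,x_J\in\R^3$, all $\nu_1,\dots,\nu_J\in(0,1]$ and all
$\lambda\in[-1,1)$, the integral~\eqref{defI} is finite and
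\[
\big|N(\lambda,V)-I(\lambda,V)\big|\le\eta\,I(\lambda,V)+C_\eta\,J\,.
\]
\end{theorem}

\noindent Several remarks are in order.
\\[2pt] $\bullet$ By~\eqref{main1}, the inverse of the coupling at which the $k$-th
level dives is comparable to $\sup\,\min_{j\le k}\Car(V\one_{B_j})$, the supremum
being over $k$ balls of radius at most $1$ with disjoint doubles. The constants
depend neither on $k$ nor on $V$. Since $S(\lambda,V)$ is described in~\cite{KS},
\eqref{main2} gives a geometric description of all the levels, up to the
nonrelativistic threshold $\lambda=1$.
\\[2pt] $\bullet$ The Jones numbers cannot be dispensed with. In
Subsection~\ref{sec:ex} we give a potential which is harmless for $-\Delta$ and
whose density tends uniformly to $0$ at small scales, but for which all the levels
dive at every coupling. We also give a potential which satisfies~\eqref{H3} at
every coupling without being form bounded with respect to $|D|$. So the class of
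admissible potentials is not the one characterized for $\sqrt{-\Delta}$
in~\cite{MV}.
\\[2pt] $\bullet$ Theorem~\ref{thm2} with $\lambda=-1$ estimates the integer $k_0$
of~\cite{DES23} for every molecule, critical nuclei included. Where
$\delta^2((\lambda+V)^2-1)$ is large, the sum over $k$ reduces to the semiclassical
density $\frac1{3\pi^2}((\lambda+V)^2-1)_+^{3/2}$. The semiclassical integral itself
diverges at every nucleus. The sum over $k$ corrects this, and it also detects
the supercritical clusters of nuclei, see Corollary~\ref{cor}.
\\[2pt] $\bullet$ The constants $C$ and $C_\eta$ are not computed, and
Theorem~\ref{thm1} locates the critical couplings only up to the factor $C$. We do
not treat sign-changing potentials.

\medskip\noindent The proofs rest on three facts.

\noindent(1) {\it The most singular part of the Birman-Schwinger operator is the
two-dimensional Riesz transform in $L^2(V\,dx)$.} The connection with singular
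integrals is familiar for shell interactions~\cite{AMV}. The norm of the Riesz
transform is comparable to $\Car(V)$ by a deep theorem of D\k{a}browski and
Tolsa~\cite{DT}, one direction of which is due to Girela-Sarri\'on~\cite{Gir}. We use
this theorem only to express local operator norms in geometric terms. A criterion
for the compactness of this transform is given in~\cite{Pul}.

\noindent(2) {\it If $n$ balls account for all the places where the local norm is
large, then the operator is the sum of a bounded operator and of one whose squared
Hilbert-Schmidt norm is $O(n)$.} This decomposition is the main new tool. It gives
the upper bound in Theorem~\ref{thm1}, and also the lower bound, for which the usual
localized test functions are not available.

\noindent(3) {\it Outside a region made of $O(J)$ Whitney cubes, a molecule consists of
$O(J)$ annuli, each of which sees the nuclei inside it as a single charge.} We count
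the levels by Weyl's law in cubes and by partial waves in annuli. The use of
$\delta$ as a local length scale goes back to~\cite{IS}, and the count in an annulus
is in the spirit of~\cite{ZP,KiS}.

\medskip
Section~\ref{sec:form} reduces the problem to the Birman-Schwinger operator.
Section~\ref{sec:dec} contains the decomposition. Theorem~\ref{thm1} is proved in
Section~\ref{sec:count}, and Theorem~\ref{thm2} in Section~\ref{sec:DC}.

\section{The quadratic form \texorpdfstring{$q_\lambda$}{q} and the
Birman-Schwinger operator}\label{sec:form}

This section collects preliminary facts. We call a potential $V\ge0$ {\it regular}
if it is bounded and compactly supported. For $|\lambda|<1$ we put $a=1-\lambda$,
$b=1+\lambda$ and $G_\lambda=(-\Delta+ab)^{-1}$, so that
\[
(D-\lambda)^{-1}=\begin{pmatrix}b\,G_\lambda&\sigma\cdot p\,G_\lambda\\
\sigma\cdot p\,G_\lambda&-a\,G_\lambda\end{pmatrix}.
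\]

\subsection{The counting function as an index}

As in~\cite{DES00,DES23}, maximizing $\ip\Psi{(D-V-\lambda)\Psi}$ over the lower
component gives
\[
q_\lambda^V(\phi):=\int_{\R^3}\Big\{\frac{|\sigma\cdot\nabla\phi|^2}{b+V}
+(a-V)\,|\phi|^2\Big\}\,,\qquad\phi\in C_c^\infty(\R^3,\C^2)\,.
\]

\begin{lemma}\label{lem:BS}
For $|\lambda|<1$, $N(\lambda,V)$ is the index of $q_\lambda^V$, and
$N(-1,V)=\inf_{\lambda>-1}N(\lambda,V)$. The function $N$ is nondecreasing in
$\lambda$ and in $V$, and $N(\lambda,V_n)\to N(\lambda,V)$ if $V_n\uparrow V$ and
$|\lambda|<1$. If $V$ is regular, then
\[
N(\lambda,V)=n_+(1,K_\lambda^V)\,,\qquad K_\lambda^V:=V^{1/2}(D-\lambda)^{-1}V^{1/2}\,.
\]
\end{lemma}

\begin{proof}
If $\lambda_k<\lambda$, then $q_\lambda^V$ is negative definite on a space of dimension
$k$. Conversely, if this is the case, it remains so for some $\lambda'<\lambda$, and
then $\lambda_k\le\lambda'$. The formula for $N(-1,V)$ and the monotonicity follow. If
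$V_n\uparrow V$, then $q_\lambda^{V_n}\to q_\lambda^V$ on every finite-dimensional
space, which gives the convergence.

For regular $V$ we may replace $C_c^\infty$ by $H^1$. On $H^1\times L^2\times L^2$,
consider the form
\[
a\,\|\phi\|^2+b^{-1}\|\sigma\cdot p\,\phi-V^{1/2}g_2\|^2-2\Re\ip{V^{1/2}g_1}\phi
+\|g_1\|^2+\|g_2\|^2\,.
\]
It is coercive on $\{\phi=0\}$ and on $\{g=0\}$. By completing squares, its index
is both that of its minimum over $g$, which is $q_\lambda^V(\phi)$, and that of its
minimum over $\phi$, which is $\|g\|^2-\ip g{K_\lambda^Vg}$.
\end{proof}

\subsection{The massless operator and the Riesz transform}

For regular $V$, let $T_V:=V^{1/2}(\sigma\cdot p)^{-1}V^{1/2}$. This is a compact
self-adjoint operator, and $(\sigma\cdot p)^{-1}$ is the convolution with
$i\,\sigma\cdot z/(4\pi|z|^3)$. If $W\le V$, then $T_W=g\,T_V\,g$ with $0\le g\le1$,
hence $\|T_W\|\le\|T_V\|$. For a general potential we define
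\[
\|V\|_*:=\sup\{\|T_W\|:\ W\le V\,,\ W\text{ regular}\}\,.
\]
We use the following result~\cite[Theorem~1.2]{DT}, stated here for the measure
$V\,dx$ in $\R^3$: {\it the supremum over $\eps>0$ of the norms in $L^2(V\,dx)$ of the
operators}
\[
f\mapsto\int_{|x-y|>\eps}\frac{x-y}{|x-y|^3}\,f(y)\,V(y)\,dy
\]
{\it is finite if and only if $\Car(V)$ is finite, and these two quantities are
comparable with universal constants.}

\begin{lemma}\label{lem:norm}
One has $\sup\theta_V\le C\,\|V\|_*$ and $\|V\|_*\approx\Car(V)$.
\end{lemma}

\begin{proof}
Let $V$ be regular. Since $2z_j=\sigma_j(\sigma\cdot z)+(\sigma\cdot z)\sigma_j$, the
norm $\|T_V\|$ is comparable to that of the operator with kernel $z/|z|^3$,
$z=x-y$, in $L^2(V\,dx)$. Multiplying a kernel by $g(z/r)$ multiplies the norm by at
most $C\|\widehat g\|_{L^1}$, because it amounts to averaging conjugations by
$e^{i\xi\cdot x}$ (this device is taken from~\cite{LT}). With $g(z)=z_je^{-|z|^2}$ and
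after summing over $j$, the positive kernel $e^{-|z|^2/r^2}/(r|z|)$ has norm at most
$C\|T_V\|$. Testing on $\one_{B(x,r)}$ gives the first claim.

In the same way, $(1-e^{-|z|^2/\eps^2})\,z/|z|^3$ has norm at most $C\|T_V\|$. It
differs from the sharply truncated kernel by at most $C\eps^{-2}e^{-|z|^2/\eps^2}$,
whose norm is at most $C\sup\theta_V$ by Schur's test. Conversely, the truncated
operators converge in norm as $\eps\to0$. So the supremum of their norms is
comparable to $\|V\|_*$. This extends to any $V$, by approximating $V$ from below in
the truncated bilinear forms. We conclude with the theorem quoted above.
\end{proof}

Let $M_*(V)$ be defined like $M(V)$, with $\|\cdot\|_*$ in place of $\Car$
in~\eqref{defM}. It is nondecreasing in $V$, and
\begin{equation}\label{MM}
M(V/C)\le M_*(V)\le M(CV)\,.
\end{equation}

\section{A decomposition of singular integral operators}\label{sec:dec}

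In this section we make fact (2) of the Introduction precise.

\subsection{Whitney cubes and nets}\label{sec:nets}

Let $\delta\ge0$ be a $1$-Lipschitz function on $\R^3$. Its {\it Whitney cubes} are the
maximal dyadic cubes $Q$ such that $100\diam Q\le\inf_Q\delta$. They form a partition of
$\{\delta>0\}$, and
\[
100\diam Q\le\delta\le202\diam Q\quad\text{on }\overline Q\,.
\]
Each cube touches a bounded number of others. Two dyadic cubes that do not touch are
at a distance at least equal to the smaller of their sides. Hence, if $x$ and $y$ belong to
Whitney cubes that do not touch,
\begin{equation}\label{far}
|x-y|\ge c\,\big(\delta(x)+\delta(y)\big)\,.
\end{equation}

A finite family of distinct points $x_1,\dots,x_n$ will always be labelled in the
{\it farthest point order}~\cite{Gon}: for $j\ge2$, $x_j$ maximizes the distance to
$\{x_1,\dots,x_{j-1}\}$ among the remaining points. We call this distance $R_j$ and put
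$R_1=\infty$. The sequence $(R_j)$ is nonincreasing, and
\begin{gather}
|x_i-x_j|\ge\min(R_i,R_j)\quad\text{for }i\ne j\,,\label{sep}\\
\text{for all $l$ and $t>0$ there is $j$ with $R_j>t$ and $|x_l-x_j|\le t$}\,.\label{net}
\end{gather}

\subsection{Near and far interactions}

\begin{proposition}\label{prop:dec}
Let $\ell_0\in\{1,\infty\}$ and let $B(x_j,r_j)$, $1\le j\le n$, be disjoint balls, with
$n\ge1$ if $\ell_0=\infty$. Set
\[
\delta(x):=\min\Big\{\ell_0\,,\ \min_j\big(r_j+|x-x_j|\big)\Big\}\,,\qquad
B_x:=B\big(x,\delta(x)/10\big)\,.
\]
Let $V$ be regular and let $T$ be a self-adjoint operator with matrix kernel
$V(x)^{1/2}k(x-y)V(y)^{1/2}$, where $|k(z)|\le C\,|z|^{-2}e^{-|z|/(2\ell_0)}$. Assume that
\[
\|\one_{B_x}T\,\one_{B_x}\|\le\eps\quad\text{and}\quad V(B_x)\le\eps\,\delta(x)^2\qquad
\text{for all }x\in\R^3\,.
\]
Then $T=T_0+T_1$ with $T_0$, $T_1$ self-adjoint, $\|T_0\|\le C\eps$ and
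$\|T_1\|_{\HS}^2\le C\,\eps^2\,n$.
\end{proposition}

\begin{proof}
We may take $\eps=1$. Every Whitney cube of $\delta$ satisfies $V(Q)\le C(\diam Q)^2$. Two
touching cubes lie in a common ball $B_x$, so the sum of $\one_QT\,\one_{Q'}$ over all
touching pairs, $Q=Q'$ included, has norm at most $C$. We put it in $T_0$.
By~\eqref{far}, what is left of $k(x-y)$ is bounded by $C\,\Gamma(x,y)$, where
\[
\Gamma(x,y):=\frac{e^{-|x-y|/(2\ell_0)}}{\big(|x-y|+\delta(x)+\delta(y)\big)^2}\,.
\]

\noindent{\bf First step: a partition of $\R^3$.} Let $\Omega_0=\{\delta=\ell_0\}$. If
$x\notin\Omega_0$, then $\delta(x)=r_l+|x-x_l|$ for some $l$. We apply~\eqref{net} with
$t=\delta(x)$, and we note that $r_j\le|x_j-x_l|$ if $j\ne l$. This gives a partition
of $\R^3\setminus\Omega_0$ into Borel sets $\Omega_1,\dots,\Omega_n$ such that
\begin{equation}\label{cells}
\delta(x)<R_j\quad\text{and}\quad|x-x_j|\le3\,\delta(x)\qquad\text{for }x\in\Omega_j\,.
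\end{equation}
The set $\Omega_j\cap\{s/2<\delta\le s\}$ meets a bounded number of Whitney cubes.
Summing over dyadic scales, we get
\begin{equation}\label{mass}
V\big(\Omega_j\cap\{\delta\le s\}\big)\le C\,\min(s,R_j,\ell_0)^2\,,\qquad s>0\,,\ j\ge1\,.
\end{equation}
Similarly, $V(\Omega_0\cap B)\le C$ for every ball $B$ of radius $1$.

\smallskip\noindent{\bf Second step: the diagonal blocks.} By~\eqref{mass}, for $j\ge1$,
\[
\int_{\Omega_j}\Gamma(x,y)\,\frac{V(y)}{\delta(y)}\,dy\le
C\sum_{s\in2^\Z}\frac s{(\delta(x)+s)^2}\le\frac C{\delta(x)}\,.
\]
So the block $\Omega_j\times\Omega_j$ has norm at most $C$, by Schur's test. The set
$\Omega_0$ is empty unless $\ell_0=1$, and then the same conclusion holds for
$\Omega_0\times\Omega_0$ thanks to the exponential factor. We put the direct sum of these
blocks in $T_0$, and all the other blocks in $T_1$.

\smallskip\noindent{\bf Third step: the off-diagonal blocks.} If $\ell_0=1$ and $j\ge1$,
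then
\[
\int_{\Omega_j}\int_{\Omega_0}\Gamma(x,y)^2\,V(y)V(x)\,dy\,dx\le C\,V(\Omega_j)\le C\,.
\]
Now let $1\le i<j$, $d_i=|x_i-x_j|$ and $e_i=\min(R_i,d_i)$, so that $e_i\ge R_j$. For
$x\in\Omega_j$ and $y\in\Omega_i$, \eqref{cells} gives
$\Gamma(x,y)\le C\,(d_i+\delta(y))^{-2}$. Using~\eqref{mass} for both sets, we obtain
\[
\int_{\Omega_j}\int_{\Omega_i}\Gamma(x,y)^2\,V(y)V(x)\,dy\,dx\le
C\,R_j^2\,\frac{e_i^2}{d_i^4}\,.
\]
Let $s\le t$ be of the form $2^mR_j$ with $m\ge0$. By~\eqref{sep}, the points $x_i$ with
$s\le e_i<2s$ and $t\le d_i<2t$ are $s$-separated, so there are at most $C(t/s)^3$ of
them. Therefore
\[
\sum_{i<j}\frac{e_i^2}{d_i^4}\le C\sum_{s,t}\Big(\frac ts\Big)^3\frac{s^2}{t^4}
=C\sum_{s,t}\frac1{s\,t}\le\frac C{R_j^2}\,.
\]
Each $j$ thus contributes at most $C$ to $\|T_1\|_{\HS}^2$.
\end{proof}

\section{Counting the min-max levels}\label{sec:count}

We now prove Theorem~\ref{thm1}. Both bounds are deduced from
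Proposition~\ref{prop:dec}.

\subsection{The upper bound}

\begin{proposition}\label{prop:up}
There is $\eps_0>0$ such that $N(0,V)\le C\,\eps^2M_*(V/\eps)$ for all $V$ and all
$0<\eps\le\eps_0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:BS}, we may assume that $V$ is regular. Call a ball $B$ {\it
critical} if $r(B)\le1$ and $\|V\one_B\|_*>\eps$. Critical balls meet the support of $V$,
and their radii are bounded from below since $\|V\one_B\|_*\le C\,r(B)\|V\|_\infty$.

We select critical balls $B_j=B(x_j,r_j)$ one after the other. At each step, the
candidates are the critical balls whose doubles do not meet the doubles already
selected, and we choose a candidate whose radius is at most twice the infimum of
their radii. The process stops after $n\le M_*(V/\eps)$ steps. Define $\delta$ as in
Proposition~\ref{prop:dec}, with $\ell_0=1$.

If $B(x,r)$ is critical, then its double meets some $2B_j$ with $r_j\le2r$, whence
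$\delta(x)\le3r_j+2r\le8r$. So $B_x$ is never critical, and $V\one_{B_x}$ has density at
most $C\eps$ by Lemma~\ref{lem:norm}. The kernel of $D^{-1}$ is
\[
k(z)=\frac{e^{-|z|}}{4\pi}\Big(i\,(1+|z|)\frac{\alpha\cdot z}{|z|^3}+\frac\beta{|z|}\Big)\,.
\]
For $|z|\le1$ it differs from $i\,\alpha\cdot z/(4\pi|z|^3)$ by at most $C/|z|$. By
Schur's test, $\|\one_{B_x}K_0^V\one_{B_x}\|\le C\eps$. Proposition~\ref{prop:dec} now
gives $K_0^V=T_0+T_1$, with $\|T_0\|\le1/2$ if $\eps_0$ is small. Hence
$n_+(1,K_0^V)\le4\,\|T_1\|_{\HS}^2\le C\eps^2n$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:low}
One has $N(-1,CV)\ge c\,M_*(V)$ for all $V$.
\end{proposition}

\begin{proof}
Let $B_j=B(x_j,r_j)$, $1\le j\le n$, be balls with $r_j\le1$, disjoint doubles and
$\|V\one_{B_j}\|_*>1$. We choose regular potentials $V_j\le V\one_{B_j}$ with
$\|V_j\|_*=1$, and we put $W=\sum V_j\le V$ and $T=T_W$.

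\smallskip\noindent{\bf First step: $T$ has many large singular values.} Define $\delta$ as
in Proposition~\ref{prop:dec}, with $\ell_0=\infty$. If $B_x$ meets $B_j$, then
$\delta(x)\le2r_j+\delta(x)/10$, and so $B_x\subset2B_j$. Hence $B_x$ meets at most one of
the balls, and the proposition applies with $\eps=C$. It gives
\[
s_k(T)\le C\sqrt{n/k}\,,\qquad1\le k\le n\,.
\]
On the other hand, there are unit vectors $f_j$ supported in $B_j$ with
$|\ip{f_j}{Tf_j}|=1$. They are orthonormal, so $\sum_{k\le n}s_k(T)\ge n$ by Ky Fan's
inequality. Let $\mathcal E$ be the spectral subspace of $|T|$ for $[1/2,\infty)$, and
$n'=\dim\mathcal E$. If $n'<n$, then $n\le C\sqrt{n\,n'}+n/2$. In all cases,
$n'\ge c\,n$.

\smallskip\noindent{\bf Second step: the Newtonian term.} Let
$U=W^{1/2}(-\Delta)^{-1}W^{1/2}$, acting on two-spinors. By Lemma~\ref{lem:norm},
$\int V_j(y)|x-y|^{-1}dy\le Cr_j$ for all $x$, so that
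$\int V_j|u|^2\le Cr_j\int_{\R^3}|\nabla u|^2$. We apply this to an $H^1$ extension of
$u|_{B_j}$ and sum over $j$:
\[
\int W|u|^2\le C\int|\nabla u|^2+C\int\Big(\sum_jr_j^{-1}\one_{B_j}\Big)|u|^2\,.
\]
Now $n_+(\tau,U)$ is the index of $\tau\int|\nabla u|^2-\int W|u|^2$. For large $\tau$, the
Cwikel-Lieb-Rozenblum inequality~\cite{RS} therefore gives
\[
n_+(\tau,U)\le C\,\tau^{-3/2}\sum_jr_j^{3/2}\le C\,\tau^{-3/2}\,n\,.
\]
We fix a universal $\tau\ge1$ for which this is at most $n'/2$. Then $U\le\tau$ on a
subspace $\mathcal E'\subset\mathcal E$ of dimension at least $n'/2$.

\smallskip\noindent{\bf Third step: conclusion.} As $\lambda\to-1$, the kernel of
$\sigma\cdot p\,G_\lambda-(\sigma\cdot p)^{-1}$ tends uniformly to $0$. So
$W^{1/2}\sigma\cdot p\,G_\lambda W^{1/2}\to T$ in norm. Moreover $b\,G_\lambda\ge0$ and
$a\,G_\lambda\le2(-\Delta)^{-1}$. For $h\in\mathcal E'\setminus\{0\}$, let
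$g=(\operatorname{sgn}(T)h,\ s\,h)$ with $s=1/(4\tau)$. Then, for $\lambda$ close to $-1$,
\[
\ip g{K_\lambda^Wg}\ge2s\,\ip h{|T|h}-2s^2\ip h{Uh}-o(1)\|h\|^2
\ge\Big(\frac s2-o(1)\Big)\|h\|^2>\frac s8\,\|g\|^2\,.
\]
By Lemma~\ref{lem:BS}, $N(\lambda,32\,\tau V)\ge n'/2$ for these $\lambda$, hence also for
$\lambda=-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

Proposition~\ref{prop:up} with a small $\eps$ gives $N(0,V)\le M_*(CV)$. Let us call $c_1$,
$C_1$ the constants of Proposition~\ref{prop:low}. Using the two propositions in turn, with
$\eps$ small and universal, we find
\[
M_*(V)\le c_1^{-1}N(0,C_1V)\le C\eps^2M_*(C_1V/\eps)\le c_1\,M_*(C_1V/\eps)
\le N(-1,C_1^2V/\eps)\,.
\]
Together with~\eqref{MM} and the monotonicity in $\lambda$, this proves~\eqref{main1}.

Let now $0<\lambda<1$. Since $b\ge1$, we have
$b\,q_\lambda^V(\phi)\le\int|\nabla\phi|^2+(1-\lambda^2-V)|\phi|^2$, and the lower bound
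in~\eqref{main2} follows. For $|E|\ge1$,
\[
\frac1{E-\lambda}-\frac1E=\frac{\lambda\,(E+\lambda)}{E\,(E^2-\lambda^2)}
\le\frac2{E^2-\lambda^2}\,,
\]
so $K_\lambda^V\le K_0^V+2\,V^{1/2}G_\lambda V^{1/2}$ on four-spinors when $V$ is regular.
Weyl's inequality gives $N(\lambda,V)\le N(0,2V)+4\,S(\lambda,4V)$. By
Lemma~\ref{lem:BS}, this extends to every $V$. \qed

\subsection{Two examples}\label{sec:ex}

\begin{proposition}\label{prop:ex}
There are compactly supported potentials $V,W\ge0$, belonging to $L^s(\R^3)$ for all
$1\le s<3$, with the following properties.

\noindent{\rm(i)} One has $\sup_x\theta_V(x,r)\to0$ as $r\to0$, but $N(-1,tV)=\infty$ for all
$t>0$.

\noindent{\rm(ii)} The potential $W$ is not form bounded with respect to $\sqrt{1-\Delta}$,
but $tW$ satisfies~\eqref{H3} for all $t>0$.
\end{proposition}

\begin{proof}
Both potentials have the form $\sum_{j\ge2}s_j^{-1}U_j\big((x-2^{-j}e)/s_j\big)$, where $e$
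is a unit vector and $U_j$ is bounded and supported in $B(0,2)$. This scaling preserves
$\Car$ and $\sup\theta$. We take $s_j\le2^{-10j}$ so small that the $j$-th term has norm
at most $2^{-j}$ in $L^1\cap L^{3-1/j}$.

For (i) we use a variant of Garnett's set~\cite{Gar}. Replace the unit cube by its eight
corner cubes of side $8^{-1/2}$, and iterate $j^4$ times. Let $U_j$ be the uniform density
of mass $1/j$ on the resulting set. Then $\theta_{U_j}\le C/j$, which gives the first
claim. Every plane is at a distance at least $c$ from one of the eight corner cubes.
Hence, at every point of the support, $\beta_{U_j}^2\theta_{U_j}\ge c/j^2$ on at least
$c\,j^4$ dyadic scales, for large $j$. So $\Car(U_j)\ge c\,j$, and $M(tV)=\infty$ for all
$t$.

For (ii), let $U_j$ be equal to $1/(jh)$ on a disc of radius $1$ and thickness
$h=e^{-j^2}$. Then $\theta_{U_j}\le Cj^{-1}\min(1,r/h)$ and, on the support,
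$\beta_{U_j}^2\le\theta_{U_j}\min(1,h^2/r^2)$. So $\Car(U_j)\le C/j$. The interactions
between different terms of index at least $j$ have Hilbert-Schmidt norm at most
$C\,2^{-j}$. Thus the sum of these terms has $\|\cdot\|_*$ at most $C/j$, while the sum of
the other terms is bounded. For each $t$, the balls counted by $M_*(tW)$ therefore have
radii bounded from below, and $M_*(tW)<\infty$. Finally, the kernel of $(1-\Delta)^{-1/2}$ is
at least $c\,|z|^{-2}$ near $0$, and
\[
\frac1{U_j(\R^3)}\iint\frac{U_j(x)\,U_j(y)}{|x-y|^2}\,dx\,dy\ge\frac cj\,\log\frac1h=c\,j\,.
\]
So $W^{1/2}(1-\Delta)^{-1/2}W^{1/2}$ is unbounded.
\end{proof}

\section{Application to Dirac-Coulomb operators}\label{sec:DC}

In this section $V$ is given by~\eqref{mol}, $X=\{x_1,\dots,x_J\}$ and
$\delta=\dist(\cdot,X)$. We prove Theorem~\ref{thm2}. Set
\[
w:=1+\lambda+V\,,\qquad P:=w\,(w-2)\,,\qquad u:=\delta^2P\,,\qquad dm:=\delta^{-3}dx\,,
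\]
and $F(u):=\pi^{-2}\sum_{k\ge1}k\,(u-k^2)_+^{1/2}$. Then
\[
q(\phi):=q_\lambda^V(\phi)=\int\frac{|\sigma\cdot\nabla\phi|^2}w-(w-2)\,|\phi|^2\,,\qquad
I:=I(\lambda,V)=\int F(u)\,dm\,.
\]
The integral is finite, because $u\le1+O(\delta)$ near each nucleus and $P<0$ near
infinity. Both $N$ and $I$ converge to their values at $-1$ as $\lambda\downarrow-1$, so we
may assume that $|\lambda|<1$. The form $q$ is continuous on $H^1$. Its index $N$ can
therefore be computed on $C_c^\infty(\R^3\setminus X,\C^2)$, which is the domain used
in~\cite{DES23}.

The function $F$ is locally H\"older continuous with exponent $1/2$, it vanishes on
$(-\infty,1]$, and $F(u)\sim u^{3/2}/(3\pi^2)$ at infinity. On $B(x,\delta(x)/2)$, the
function $w$ is harmonic and comparable to $w(x)$. The mean value inequality for
$(w-2)_+$ thus gives
\begin{equation}\label{mean}
u(x)_+^{3/2}\le C+C\int_{B(x,\delta(x)/10)}F(u)\,dm\,.
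\end{equation}

\subsection{Necks}

A {\it neck} is an open annulus $A=\{\rho_1<r<\rho_2\}$, with $r=|x-z|$, $z\in X$ and
$0\le\rho_1<\rho_2\le\infty$, such that every nucleus satisfies either $|x_j-z|\le\rho_1/4$
or $|x_j-z|\ge4\rho_2$. We call it {\it inner} or {\it outer} accordingly.

\begin{lemma}\label{lem:necks}
There are at most $CJ$ disjoint necks whose union has a complement of $m$-measure at
most $CJ$.
\end{lemma}

\begin{proof}
We use the notation of Subsection~\ref{sec:nets}. Applying~\eqref{net} to the nucleus
closest to $x$, with $t=\delta(x)$, we split $\R^3\setminus X$ into sets $\Omega_j$ on which
$\delta<R_j$ and $|x-x_j|\le2\delta$. Consider the pairs $(j,s)$ with $s\in2^\Z$ and
$s<2R_j$, and the shells $S_{j,s}=\{s<|x-x_j|\le2s\}$. The sets $\Omega_j\cap S_{j,s}$ cover
$\R^3\setminus X$, and each has $m$-measure at most $C$.

Call $(j,s)$ {\it clean} if no distance $|x_l-x_j|$ lies in $(s/16,32s)$. In that case
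$R_j\ge32s$, since $R_j$ is infinite or is one of these distances, and
$15s/16\le\delta\le2s$ on $S_{j,s}$. If two clean shells $S_{j,s}$ and $S_{j',s'}$ with
$j\ne j'$ had a common point, then $1/2\le s/s'\le2$ and $|x_j-x_{j'}|\le6\min(s,s')$,
contradicting~\eqref{sep}. So clean shells are disjoint. For fixed $j$, each maximal run of
consecutive clean shells forms a neck, up to its boundary. It remains to show that at
most $CJ$ pairs are not clean.

At most $CJ$ pairs have $R_j<64s$. Let $(j,s)$ be a pair with $R_j\ge64s$ which is not
clean. By~\eqref{net} with $t=s/32$, there is $i\ne j$ with $R_i>s/32$ and
$|x_i-x_j|<33s$. By~\eqref{sep}, $R_i<33s$. Given $i$, this leaves a bounded number of
values for $s$. Given $i$ and $s$, the possible points $x_j$ are $64s$-separated and lie in
$B(x_i,33s)$, so their number is bounded as well.
\end{proof}

In a neck, let $\nu$ be the total charge of the inner nuclei. We write $w=V_{\rm in}+W$,
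where $V_{\rm in}$ is their potential, and we put $W_0=W(z)>0$. The function $W$ is harmonic
in $B(z,4\rho_2)$. In the neck, we have
\begin{equation}\label{neck}
\frac45\le\frac{r\,V_{\rm in}}\nu\le\frac43\,,\qquad\frac45\le\frac W{W_0}\le\frac43\,,\qquad
\frac34\le\frac\delta r\le1\,,
\end{equation}
and $r\,V_{\rm in}/\nu$ and $\delta/r$ are $1+O(\rho_1/r)$.

We fix a small universal constant $c_0\in(0,1)$, to be specified in
Subsection~\ref{sec:neckcount}, and a large parameter $L$. A neck is called
\begin{itemize}
\item[-] {\it Coulombic} if $\nu^2\le2L$ and $\rho_2\le\nu/(W_0+2)$;
\item[-] {\it quiet} if $u\le c_0$ in it, and $\sup r^\gamma w\le4\inf r^\gamma w$ in it for
$\gamma=0$ or for $\gamma=1$;
\item[-] {\it large} if $\max_{r=s}u\ge L$ for every $s\in(\rho_1,\rho_2)$.
\end{itemize}
Whenever $\rho_2\le\nu/(W_0+2)$, we have, with $\eps:=\rho_1/r+r/\rho_2$,
\begin{equation}\label{coul}
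w=\frac\nu r\,\big(1+O(\eps)\big)\,,\qquad w-2=\frac\nu r\,\big(1+O(\eps)\big)\,,\qquad
u=\nu^2\big(1+O(\eps)\big)\,.
\end{equation}

\begin{lemma}\label{lem:types}
There are at most $CJ$ disjoint necks, each of them Coulombic or quiet, such that their
complement $\mathcal G$ in $\R^3\setminus X$ satisfies
$m(\mathcal G)\le C\,L^{-3/2}I+C_L\,J$.
\end{lemma}

\begin{proof}
We first show that every neck is the union of a bounded number of necks of the three
types and of a set of $m$-measure at most $C_L$. By~\eqref{neck}, we may for this purpose
discard a bounded number of shells $\{s\le r\le C_Ls\}$. Let $r_1=\nu/(W_0+2)$ and
$r_2=\nu/W_0$.

The part $\{r<r_1\}$ is Coulombic if $\nu^2\le2L$. Otherwise, by~\eqref{coul}, it is large
once a shell has been discarded at each end. For the part $\{r>r_1\}$ we distinguish two
cases.
\\[3pt]$\bullet$ {\it First case: $W_0\le1$.} Then $r_1\ge\nu/3$, and we discard
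$\{r_1\le r\le2\nu\}$. For $r>2\nu$ we have $w\le2$, hence $u\le0$. Cutting at $r_2$ leaves
at most two necks, which are quiet by~\eqref{neck}.
\\[3pt]$\bullet$ {\it Second case: $W_0>1$.} We discard $\{r_1\le r\le r_2\}$, noting that
$r_2<3r_1$. For $r>r_2$ we have $\frac45W_0\le w\le\frac83W_0$. Let $h_0=W_0-2$ and
$\omega(s)=\max_{r=s}W-W_0\ge0$. Then
\[
\frac45\,\frac\nu s+h_0+\omega(s)\le\max_{r=s}\,(w-2)\le\frac43\,\frac\nu s+h_0+\omega(s)\,.
\]
The function $\omega$ is nondecreasing. Harnack's inequality, applied to $W_0+\omega(s)-W$
in $B(z,s)$, gives $\omega(ts)\le3t\,\omega(s)$ for $0<t<1$. Hence, for any two of the
functions $\nu/s$, $|h_0|$, $\omega(s)$ that do not vanish identically, their ratio is
monotone and lies in $[1/10,10]$ only on a range $s_1\le s\le Cs_1$. We discard these
ranges. On each of the boundedly many remaining intervals, one of the three functions,
say $H(s)$, is at least ten times each of the others.

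If $H=|h_0|$ and $h_0<0$, then $w<2$ and the corresponding neck is quiet. Otherwise
$\max_{r=s}u\approx W_0\,s^2H(s)$, and $sH(s)$ is nondecreasing. So the interval splits into
a quiet part, a range $s_1\le s\le C_Ls_1$ which we discard, and a large part.

\smallskip
We apply this to the necks of Lemma~\ref{lem:necks}. It remains to bound the measure of
the large necks. For every $s\in2^\Z$ such that $\{s/2<r<2s\}$ is contained in one of
them, choose $x$ with $r=s$ and $u(x)\ge L$. The balls $B(x,\delta(x)/10)$ are disjoint,
and by~\eqref{mean} each contributes at least $c\,L^{3/2}$ to $I$. So the large necks have
total measure at most $CL^{-3/2}I+CJ$.
\end{proof}

\subsection{Localization}

From now on, necks are those of Lemma~\ref{lem:types}, and $\eta$ is the inverse of a
large integer. For a Whitney cube $Q$ of $\delta$ with center $x_Q$, let
$\widehat Q=B(x_Q,\delta(x_Q)/4)$. These balls have bounded overlap, and
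$m(\widehat Q)\approx1$. Let $\mathcal W$ be the family of cubes for which $\widehat Q$ meets
$\mathcal G$, and let $\mathcal G^+$ be their union. Such a ball $\widehat Q$ is either
contained in $\mathcal G$ or meets a boundary sphere of a neck, and each of these spheres
is met by a bounded number of balls. Therefore
\begin{equation}\label{nW}
\#\mathcal W\le C\,L^{-3/2}I+C_L\,J\,.
\end{equation}
The set $\mathcal G^+$ contains every point $x$ with $\dist(x,\mathcal G)\le\delta(x)/10$. For
$Q\in\mathcal W$, the doubled cube $2Q$ does not meet the core
$A'=\{2\rho_1<r<\rho_2/2\}$ of any neck $A$.

We divide each $Q\in\mathcal W$ into $\eta^{-3}$ equal cubes $Q'$, and we call $Q''$ the open
concentric cube dilated by $1+\eta$. We choose smooth cut-off functions equal to $1$ on
$Q'$ and supported in $Q''$. For each neck we choose a smooth radial cut-off function
equal to $1$ on $A\setminus\mathcal G^+$ and vanishing outside $A$. After normalization, we
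obtain functions $\chi_\iota$ with $\sum\chi_\iota^2=1$ on $\R^3\setminus X$, such that
$\mathcal Z:=\sum|\nabla\chi_\iota|^2$ is at most $C_\eta\delta^{-2}$ and vanishes on the cores
$A'$. The pointwise IMS formula for $\sigma\cdot\nabla$ (see~\cite[Lemma~4.1]{BDE}) gives
\[
q(\phi)=\sum_\iota\widetilde q(\chi_\iota\phi)\,,\qquad
\widetilde q(\psi):=q(\psi)-\int\frac{\mathcal Z}w\,|\psi|^2\,.
\]
For an open set $\Omega$, let $n(\Omega)$ and $\widetilde n(\Omega)$ be the indices of $q$ and
$\widetilde q$ on $C_c^\infty(\Omega,\C^2)$. Since the open cubes $Q'$ and the cores $A'$ are
disjoint, we get
\begin{equation}\label{bracket}
\sum_{Q'}n(Q')+\sum_An(A')\le N\le\sum_{Q'}\widetilde n(Q'')+\sum_A\widetilde n(A)\,.
\end{equation}

\subsection{Counting in cubes and in necks}\label{sec:neckcount}

\begin{lemma}\label{lem:cube}
For $Q\in\mathcal W$, let $\Delta_Q:=C\eta\int_{\widehat Q}F(u)\,dm+C_\eta$. Then
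\[
\sum_{Q'\subset Q}\widetilde n(Q'')\le\int_QF(u)\,dm+\Delta_Q\,,\qquad
\sum_{Q'\subset Q}n(Q')\ge\int_QF(u)\,dm-\Delta_Q\,.
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the side of $Q$, let $h$ be the supremum of $(w-2)_+$ on
$B=B(x_Q,\delta(x_Q)/8)$, and let $Y=\ell^2w(x_Q)\,h$. By~\eqref{mean},
$Y^{3/2}\le C+C\int_{\widehat Q}F(u)\,dm$. The function $2+h-w$ is harmonic and nonnegative
in $B$, and it is at most $h$ where $w\ge2$. The gradient estimate for nonnegative harmonic
functions shows that $(w-2)_+$ is $Ch/\ell$-Lipschitz on $2Q$. Moreover
$|\nabla w|\le w/\delta$. Hence
\begin{equation}\label{osc}
\big|w(y)\,(w(y')-2)_+-P(x)_+\big|\le C\eta\,Y\ell^{-2}\,,\qquad x,y,y'\in Q''\,.
\end{equation}
Recall that $\int|\sigma\cdot\nabla\psi|^2=\int|\nabla\psi|^2$ for compactly supported $\psi$.
Replace $w$ and $w-2$ by their suprema on $Q''$, or by their infima on $Q'$.
By~\eqref{osc}, for any $x\in Q'$, $\widetilde n(Q'')$ is at most the number of Dirichlet
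eigenvalues of $-\Delta$ on $Q''$ below $P(x)_++(C\eta Y+C_\eta)\ell^{-2}$. Likewise, $n(Q')$ is
at least the number of those on $Q'$ below $P(x)_+-C\eta Y\ell^{-2}$.

For two-spinors on a cube of side $l$, the number of Dirichlet eigenvalues below $E\ge0$
lies between $l^3E^{3/2}/(3\pi^2)-C(1+l^2E)$ and $l^3E^{3/2}/(3\pi^2)$. Averaging over
$x\in Q'$ and summing over $Q'$, we get the two inequalities with
$\frac1{3\pi^2}\int_QP_+^{3/2}$ as the main term, and with the error $C\eta Y^{3/2}+C_\eta$. We
conclude by using $|F(u)-u_+^{3/2}/(3\pi^2)|\le\eta\,u_+^{3/2}+C_\eta$.
\end{proof}

\begin{lemma}\label{lem:neck}
For a neck $A$, let $I_A:=\int_{A\setminus\mathcal G^+}F(u)\,dm$. Then
\[
\widetilde n(A)\le(1+C\eta)\,I_A+C_{\eta,L}\,,\qquad n(A')\ge(1-C\eta)\,I_A-C_{\eta,L}\,.
\]
\end{lemma}

\begin{proof}
We use partial waves around $z$, see~\cite{Tha}. The operator
$1+\sigma\cdot((x-z)\wedge p)$ on the sphere has the eigenvalues $k\in\Z\setminus\{0\}$, with
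multiplicity $2|k|$. Let $\psi=r^{-1}f(t)\,\Phi_k$, where $t=\log r$ and $\Phi_k$ is a
normalized eigenspinor. For a radial weight $\varpi$,
\begin{equation}\label{pw}
\int\varpi\,r\,|\sigma\cdot\nabla\psi|^2dx=\int\varpi\,|f'-kf|^2dt
=\int\varpi\,|f'|^2+(\varpi k^2+\varpi'k)\,|f|^2\,dt\,,
\end{equation}
and $\int r^{-1}|\psi|^2dx=\int|f|^2dt$. Different channels are orthogonal for these forms.

\smallskip\noindent$\bullet$ {\it Quiet necks.} Here $I_A=0$. For $\gamma\in\{0,1\}$ and
$\psi\in C_c^\infty(A,\C^2)$,
\[
\int r^\gamma|\sigma\cdot\nabla\psi|^2\ge c\int r^\gamma\big(|\nabla\psi|^2+r^{-2}|\psi|^2\big)\,.
\]
This is Hardy's inequality if $\gamma=0$. If $\gamma=1$, it follows from~\eqref{pw} with
$\varpi=1$, since the orbital Laplacian has the eigenvalue $k(k-1)\le2k^2$ on $\Phi_k$. Now
$w-2=u/(\delta^2w)\le2c_0/(r^2w)$. We fix $c_0$ so small that, up to a positive
multiplicative constant,
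\[
\widetilde q(\psi)\ge\int r^\gamma\big(|\nabla\psi|^2+r^{-2}|\psi|^2\big)
-C_\eta\int_{A\setminus A'}r^{\gamma-2}|\psi|^2\,.
\]
The set $A\setminus A'$ is covered by two dilates of $\{1\le r\le2\}$. The Neumann Laplacian
of this shell has discrete spectrum, so $\widetilde n(A)\le C_\eta$.

\smallskip\noindent$\bullet$ {\it Coulombic necks.} Let $\Lambda=\log(\rho_2/\rho_1)$ and
$E_k=(\nu^2-k^2)_+$. If $\Lambda=\infty$, then there is only one inner nucleus, so $\nu\le1$
and all the $E_k$ vanish. We then use the convention $0\cdot\Lambda=0$. The function $\eps$
of~\eqref{coul} satisfies $|\eps'|\le\eps\le2$, and it decays exponentially in $t$ away
from the finite endpoints of the interval. By~\eqref{coul} and the H\"older continuity of
$F$,
\begin{equation}\label{IA}
I_A=4\pi F(\nu^2)\,\Lambda+O_L(1)=\sum_{k\ne0}2|k|\,\frac{\sqrt{E_k}\,\Lambda}\pi+O_L(1)\,.
\end{equation}

Since $\eps\ge1/2$ on $A\setminus A'$, \eqref{neck} and~\eqref{coul} give
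\[
\nu\,\widetilde q(\psi)\ge\int\varpi\,r\,|\sigma\cdot\nabla\psi|^2
-(\nu^2+C_{\eta,L}\,\eps)\,\frac{|\psi|^2}r\,,\qquad\varpi=\frac1{1+C\eps}\,.
\]
By~\eqref{pw}, the channels with $|k|\ge C_{\eta,L}$ are nonnegative. In the other channels
the form is at least $\int\varpi|f'|^2-(E_k+C_{\eta,L}\,\eps)|f|^2$. We have
$\varpi\ge1-\eta$ except on end intervals of length at most $C_\eta$. By Neumann
bracketing, these contribute at most $C_{\eta,L}$ to the index. On the remaining interval
the form is at least
\[
\int(1-2\eta)\,|f'|^2-E_k|f|^2\;+\;\int\eta\,|f'|^2-C_{\eta,L}\,\eps\,|f|^2\,.
\]
The first form has index at most $1+(1+C\eta)\sqrt{E_k}\,\Lambda/\pi$. The second has index
at most $C_{\eta,L}$, by Bargmann's bound~\cite{RS} and the decay of $\eps$. Summing over
the channels and using~\eqref{IA}, we get the upper bound.

For the lower bound we use functions supported where $\eps$ is smaller than a universal
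constant, which is a part of $A'$. For them,
\[
\nu\,q(\psi)\le\int\frac r{1-C\eps}\,|\sigma\cdot\nabla\psi|^2-\nu^2(1-C\eps)\,\frac{|\psi|^2}r\,.
\]
In a channel with $E_k>0$, we take $f$ supported in the interval where
$\eps\le\eta E_k/C_L$. By~\eqref{pw}, if $C_L$ is large enough, the right-hand side is at
most $\int(1+\eta)|f'|^2-(1-\eta)E_k|f|^2$. The interval has length at least
$\Lambda-2\log\big(2C_L/(\eta E_k)\big)$. Since $\sqrt E\,|\log E|$ is bounded on $(0,2L]$,
the index in this channel is at least $(1-C\eta)\sqrt{E_k}\,\Lambda/\pi-C_{\eta,L}$. We
conclude by~\eqref{IA}.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm2}.} We have
$I=\sum_{Q\in\mathcal W}\int_QF(u)\,dm+\sum_AI_A$. We combine~\eqref{bracket} with
Lemmas~\ref{lem:cube} and~\ref{lem:neck}, and we use the bounded overlap of the balls
$\widehat Q$ and then~\eqref{nW}:
\[
|N-I|\le C\eta\,I+C_\eta\,\#\mathcal W+C_{\eta,L}\,J
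\le\big(C\eta+C_\eta L^{-3/2}\big)\,I+C_{\eta,L}\,J\,.
\]
The constant $C_\eta$ does not depend on $L$. We choose $L$ such that
$C_\eta L^{-3/2}\le\eta$, and we rename $\eta$. \qed

\subsection{Merging nuclei}

The following consequence of Theorem~\ref{thm2} describes how the levels dive when the
nuclei come together.

\begin{corollary}\label{cor}
Fix distinct points $y_1,\dots,y_J$ and charges $\nu_j\in(0,1]$ with sum $\nu>1$. For the
molecule with positions $x_j=s\,y_j$,
\[
\lim_{s\to0}\ \frac{k_0}{\log(1/s)}=\frac4\pi\sum_{1\le k<\nu}k\,\sqrt{\nu^2-k^2}\,.
\]
\end{corollary}

\begin{proof}
Take $\lambda=-1$ and $R=4\max|y_j|$. Since $u\le\delta^2V^2$, a change of scale shows that
the region $|x|\le Rs$ contributes $O(1)$ to $I$. So does the region $|x|\ge1$. In between,
$u=\nu^2\big(1+O(s/|x|+|x|)\big)$ and $\delta=|x|\big(1+O(s/|x|)\big)$. Hence
$I=4\pi F(\nu^2)\log(1/s)+O(1)$. We apply Theorem~\ref{thm2}, and let $s\to0$ and then
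$\eta\to0$.
\end{proof}

\end{document}
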